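\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\Z{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathcal C}
\def\GG{\mathcal G}
\def\TT{\mathcal T}
\def\OO{\mathcal O}
\def\kk{\mathsf k}
\def\Sy{\mathsf S}
\def\mmod{\mathrm{{-}mod}}
\def\xra{\xrightarrow}
\def\bul{\bullet}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
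\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\edim}{edim}

\begin{document}

\title{Strong generation of perfect complexes by tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separated scheme of finite type over a field of characteristic zero. We prove that $X$ is a local complete intersection if and only if the tensor powers of some perfect complex generate $\Perf(X)$ in a bounded number of steps. In positive characteristic this happens only for regular $X$. For affine schemes, symmetric powers characterize local complete intersections in every characteristic. As an application, we construct a commutative Artinian local ring whose singularity category has a non-zero proper strongly generated thick subcategory. Thus the theorems of Oppermann--\v S\v tov\'\i\v cek and Elagin--Lunts on bounded derived categories do not extend to singularity categories.
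\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ne} Neeman settled a conjecture of Bondal and Van den Bergh \cite{BVdB}. For a separated Noetherian scheme $X$ of finite dimension his theorem says that the category $\Perf(X)$ has a strong generator exactly when $X$ is regular (the definitions are recalled in Section~\ref{section_generation}). The quasi-projective case over a field is due to Rouquier \cite{Rou}. A strongly generated triangulated category is accordingly called \emph{regular}, a term introduced by Orlov.

For a singular scheme, then, no finite set of perfect complexes builds all the others with a bounded number of cones. But $\Perf(X)$ is also a tensor category, and one can ask whether it is finitely generated as such. Let us say that $N\in\Perf(X)$ is a \emph{strong tensor generator} if there is a number $n$ such that every perfect complex can be obtained from
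$$\OO_X,\ N,\ N^{\otimes 2},\ N^{\otimes 3},\ \ldots$$
using shifts, finite direct sums, direct summands and at most $n$ cones. For instance, Olander \cite{Ol} proved that on a regular Noetherian scheme of finite dimension the powers of an ample line bundle suffice, with $n=\dim X$.

Some singular schemes have a strong tensor generator as well, and we determine which ones. Call a ring \emph{embeddable} if it is a quotient of an excellent regular ring of finite Krull dimension. Call a scheme \emph{embeddable} if it is separated and has a finite open cover by spectra of embeddable rings. Every separated scheme of finite type over a field, over $\Z$, or over a complete Noetherian local ring is embeddable.

\begin{theorem}
\label{theorem_1}
{\rm (=Theorem \ref{theorem_tensor})}
Let $X$ be an embeddable scheme. Then $\Perf(X)$ has a strong tensor generator if and only if $X$ is a local complete intersection and is regular at all points of positive residue characteristic.
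\end{theorem}

So over a field of characteristic zero a strong tensor generator exists precisely for local complete intersections, with no restriction on the singular locus. Over a field of positive characteristic it exists precisely for regular schemes.

The dependence on the characteristic disappears if symmetric powers are used in place of tensor powers. For a complex $F=(F_2\to F_1\to F_0)$ of free modules let $\Sy^j(F)$ be its $j$-th symmetric power, formed with divided powers of $F_2$, see Section~\ref{section_sym}.

\begin{theorem}
\label{theorem_2}
{\rm (=Theorem \ref{theorem_sym})}
An embeddable ring $R$ is a local complete intersection if and only if there is a complex $F=(F_2\to F_1\to F_0)$ of free $R$-modules of finite rank such that the complexes $\Sy^j(F)$, $j\ge 0$, generate $\Perf(R)$ in a bounded number of steps.
\end{theorem}

The closest characterization of complete intersections known to us is that of Pollitz \cite{Po}, which answers a question of Dwyer, Greenlees and Iyengar \cite{DGI}; see \cite{BILP} for schemes.

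\begin{theoremintro}
A commutative Noetherian ring $R$ is a local complete intersection if and only if every non-zero thick subcategory of $D^b(R\mmod)$ contains a non-zero perfect complex.
\end{theoremintro}

In that theorem perfect complexes are built from arbitrary bounded ones, in any number of steps. Our criterion is internal to the tensor category $\Perf(X)$, and its whole content is the bound on the number of steps. Generation by powers of a line bundle without such a bound is studied in \cite{IO}, and ordinary strong generators in tensor triangulated categories in \cite{SS}.

For the ``only if'' parts we use derivations of the minimal resolution of a residue field. They act on tensor products by the Leibniz rule, and a ring which is not a complete intersection has non-nilpotent derivations of arbitrarily large degree. The ``if'' parts take most of the work. We show that every finitely generated module is built in finitely many steps from infinite sums of symmetric powers. Tate's resolution \cite{Ta} gives this at the generic point of a subvariety, but that resolution is infinite and its denominators cannot simply be cleared. We get around this using the notion of a \emph{frame}, see Definition~\ref{definition_frame}. Frames exist over all valuation rings, hence on the charts of a blow-up of the subvariety, and each frame produces a complex with bounded cohomology out of symmetric powers.

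Our application concerns regular subcategories. Oppermann and \v S\v tov\'\i\v cek \cite{OS} proved that a regular thick subcategory of $D^b(R\mmod)$ containing $R$ is the whole category; see \cite{LO} for a generalization. Elagin and Lunts \cite{EL} removed the assumption that it contains $R$:

\begin{theoremintro}
If $R$ is a commutative Noetherian ring with connected spectrum, then no thick subcategory of $D^b(R\mmod)$ other than $0$ and $D^b(R\mmod)$ can be regular.
\end{theoremintro}

The same problem arises for the singularity category $D_{sg}(R)=D^b(R\mmod)/\Perf(R)$; strong generation of its subcategories is studied in \cite{SG}. We show that there the answer is different.

\begin{theorem}
\label{theorem_3}
{\rm (=Theorem \ref{theorem_sg})}
Let $S$ be an embeddable $\QQ$-algebra which is a local complete intersection and is not regular. Then there is a commutative $S$-algebra $R$, free of finite rank and with a nilpotent ideal $R_+$ such that $R/R_+=S$, for which the thick subcategory of $D_{sg}(R)$ generated by $S$ is non-zero, proper and regular.
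\end{theorem}

This gives Cohen--Macaulay local examples of every dimension, among them an Artinian algebra of dimension $36$ over $\QQ$. We do not know whether there are examples which are Gorenstein or of positive characteristic. Also, our proofs of Theorems~\ref{theorem_1} and~\ref{theorem_2} give no effective bound on the number of steps.

Here is the plan. Section~\ref{section_prelim} collects definitions and known facts. In Section~\ref{section_operators} we prove the ``only if'' parts of Theorems~\ref{theorem_1} and~\ref{theorem_2}, for arbitrary Noetherian local rings. Frames are introduced in Section~\ref{section_frames}, where Theorem~\ref{theorem_2} is proved. Theorem~\ref{theorem_1} is deduced in Section~\ref{section_tensor}, and singularity categories are treated in Section~\ref{section_sg}.

\section{Notation and background}
\label{section_prelim}

\subsection{Rings, schemes and categories}
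\label{section_facts}
All rings are commutative. We write $D(R)$ for the unbounded derived category of $R$-modules, and $D(X)$ for the derived category of complexes with quasi-coherent cohomology on a Noetherian scheme $X$. Their compact objects are the perfect complexes. Tensor products of objects of derived categories are derived. Lower indices on complexes are homological.

The \emph{codimension} of a Noetherian local ring $R$ is $\edim R-\dim R$, where $\edim$ is the embedding dimension. Such a ring is a \emph{complete intersection} if its completion is the quotient of a regular local ring by a regular sequence. A Noetherian ring or scheme is a \emph{local complete intersection} if all its local rings are complete intersections. If $Q$ is regular and $Q/I$ is a local complete intersection, then $I$ is generated by a regular sequence near every point of $\Spec Q/I$, see \cite[Th.~21.2]{Ma}. Note that finitely generated algebras over embeddable rings are embeddable.

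\subsection{Generation in finitely many steps}
\label{section_generation}
Let $\GG$ be a class of objects in a triangulated category $\TT$. As in \cite{EL}, our indices count cones. Let $[\GG]_0$ consist of the finite direct sums of shifts of objects of $\GG$. Let $[\GG]_n$ consist of the objects $Y$ that fit into a distinguished triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in[\GG]_{n-1}$ and $Y''\in[\GG]_0$. The direct summands of objects of $[\GG]_n$ form $\langle\GG\rangle_n$. If we allow all direct sums that exist in $\TT$, we get $[\GG]_n^\oplus$ and $\langle\GG\rangle_n^\oplus$. The unions $\langle\GG\rangle=\cup_n\langle\GG\rangle_n$ and $\langle\GG\rangle^\oplus=\cup_n\langle\GG\rangle^\oplus_n$ are thick subcategories. We stress that each object of $\langle\GG\rangle^\oplus$ is built with finitely many cones.

\begin{definition}
An object $G$ is a \emph{strong generator} of $\TT$ if $\TT=\langle G\rangle_n$ for some $n$. If one exists, $\TT$ is called \emph{regular}. For $N\in\Perf(X)$ put $N^{\otimes\bul}=\{N^{\otimes j}\}_{j\ge0}$. We call $N$ a \emph{strong tensor generator} if $\Perf(X)=\langle N^{\otimes\bul}\rangle_n$ for some $n$.
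\end{definition}

The following facts are standard, see \cite[Section 2.2]{BVdB} and \cite[Sections 3, 4]{Rou}.

\begin{lemma}
\label{lemma_standard}
\begin{enumerate}
\item If $\GG'\subset\langle\GG\rangle_m$, then $\langle\GG'\rangle_n\subset\langle\GG\rangle_{(m+1)(n+1)-1}$. The same holds for $\langle-\rangle^\oplus$ if $\TT$ has all direct sums.
\item If $\GG$ consists of compact objects, then every compact object of $\TT$ lying in $\langle\GG\rangle_n^\oplus$ lies in $\langle\GG\rangle_n$. Here $\TT$ need not have all direct sums.
\item Let $h$ be a homological functor on $\TT$ and $\theta$ an endomorphism of $h$ that vanishes on all shifts of objects of $\GG$. Then $\theta^{n+1}$ vanishes on $\langle\GG\rangle_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from the octahedral axiom, and part 3 by induction on $n$. For part 2 it is enough to show that a morphism from a compact object $M$ to $Y\in[\GG]_n^\oplus$ factors through an object of $[\GG]_n$. This is clear for $n=0$. Otherwise take a triangle $Y'\to Y\to Y''$ as above. The morphism $M\to Y''$ factors through a finite subsum $P''$. Complete $M\to P''$ to a triangle $M'\to M\to P''$. Then $M'$ is compact, and by induction the induced morphism $M'\to Y'$ factors through some $P'\in[\GG]_{n-1}$. The homotopy pushout of $M\leftarrow M'\to P'$ is an extension of $P''$ by $P'$, and $M\to Y$ factors through it.
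\end{proof}

We will use three theorems on schemes.

\begin{theorem}
\label{theorem_known}
Let $X$ be a separated Noetherian scheme and $j\colon U\to X$ an open immersion.
\begin{enumerate}
\item If $X$ is quasi-excellent of finite Krull dimension (for example, embeddable), then $D^b(\coh X)$ is regular \cite[Main Theorem]{Ao}.
\item Every perfect complex on $U$ is a direct summand of the restriction of a perfect complex on $X$ \cite[5.2.2]{TT}.
\item There is $G\in\Perf(X)$ such that $Rj_*\OO_U\in\langle G\rangle^\oplus$ \cite[Th.~0.18]{Ne}.
\end{enumerate}
\end{theorem}

The next lemma will serve as the step in our inductions. It plays the role of the $f$-approximations of \cite[Section 4]{EL}.

\begin{lemma}
\label{lemma_generic}
Let $R$ be a Noetherian ring, $\q$ a prime ideal and $B=R/\q$. Let $\rho\colon K\to B$ be a morphism in $D(R)$, where $K$ has bounded cohomology. If $\rho_\q$ has a section in $D(R_\q)$, then $B\in\langle K,B/sB\rangle$ for some non-zero $s\in B$.
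\end{lemma}
\begin{proof}
Since $B$ is finitely generated and $K$ is bounded, $\Hom(B,K)_\q=\Hom(B_\q,K_\q)$. So there is $\sigma\colon B\to K$ such that $\rho\sigma$ is multiplication by a non-zero $s\in B$. In the Verdier quotient by $\langle K,B/sB\rangle$ the morphism $s\colon B\to B$ is both zero and invertible. Hence $B$ vanishes in this quotient.
\end{proof}

\subsection{Tate's construction}
We refer to \cite{GL} and \cite[Section 6]{Av}. Let $L$ be a strictly graded-commutative dg algebra and $z\in L$ a cycle. One forms the dg algebra $L\langle Y\rangle$ with $dY=z$. If $Y$ has odd degree, it is an exterior variable. If $Y$ has even degree, then $L\langle Y\rangle=\oplus_{n\ge0}LY^{(n)}$ is a divided power algebra and $dY^{(n)}=zY^{(n-1)}$.

Suppose a dg algebra $L'$ is obtained from a ring by adjoining such variables. Then every $a\in L'$ of positive even degree has divided powers, and $d(a^{(n)})=da\cdot a^{(n-1)}$. Therefore a homomorphism $L\to L'$ extends to $L\langle Y\rangle$ by sending $Y$ to any element of $L'$ whose differential is the image of $z$.

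The following is a form of \cite[Th.~4]{Ta}.

\begin{lemma}
\label{lemma_tate}
Let $g=(g_1,\ldots,g_c)$ be obtained from a regular sequence in a ring $Q$ by applying an invertible matrix. Let $L$ be the Koszul complex on some elements of $Q$, and let $z_1,\ldots,z_c\in L_1$ satisfy $dz_j=g_j$. Then $(L/gL)\langle Y_1,\ldots,Y_c\rangle$, where $dY_j=z_j$, is quasi-isomorphic to $L$ as a complex of $Q$-modules.
\end{lemma}
\begin{proof}
Adjoin to $L$ variables $\eta_j$ with $d\eta_j=g_j$. The projection $L\langle\eta\rangle\to L/gL$ is a quasi-isomorphism. Filtering by the degree in $Y$, we see that it remains one after adjoining $Y_j$ with $dY_j=z_j-\eta_j$ and $dY_j=z_j$ respectively. Put $\eta_j'=z_j-\eta_j$. Then $L\langle\eta,Y\rangle=L\otimes_\Z\Z\langle\eta',Y\rangle$, where $d\eta'_j=0$ and $dY_j=\eta_j'$. The second factor is homotopy equivalent to $\Z$.
\end{proof}

\subsection{Symmetric powers}
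\label{section_sym}
A \emph{short complex} over a ring $R$ is a complex
$$F=(F_2\xra{\psi}F_1\xra{\varphi}F_0)$$
of free modules of finite rank. Its symmetric algebra is the dg algebra
$$\Sy(F)=\Sym(F_0)\otimes\Lambda(F_1)\otimes\Gamma(F_2),$$
where $\Gamma$ denotes the divided power algebra. The differential is zero on $F_0$ and is given by $d\varepsilon=\varphi(\varepsilon)$ for $\varepsilon\in F_1$ and $dy^{(n)}=\psi(y)y^{(n-1)}$ for $y\in F_2$. Giving all elements of $F$ weight one, we get a decomposition $\Sy(F)=\oplus_{j\ge0}\Sy^j(F)$ into perfect complexes. Put $\Sy^\bul(F)=\{\Sy^j(F)\}_{j\ge0}$.

The construction commutes with base change, and $\Sy(F\oplus F')=\Sy(F)\otimes\Sy(F')$. In particular $\Sy(F)$ is a direct summand of $\Sy(F\oplus F')$. If $R$ is a $\QQ$-algebra, then $\Sy^j(F)$ is isomorphic to the image of the symmetrizer acting on $F^{\otimes j}$, so it is a direct summand of $F^{\otimes j}$.

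\section{Cohomological operators}
\label{section_operators}

In this section $R$ is any Noetherian local ring, with maximal ideal $\m$ and residue field $\kk$.

\begin{theorem}
\label{theorem_necessary}
\begin{enumerate}
\item If $\Perf(R)$ has a strong tensor generator, then $R$ is a complete intersection. If in addition $\kk$ has positive characteristic, then $R$ is regular.
\item If $\Perf(R)=\langle\Sy^\bul(F)\rangle_n$ for a short complex $F$ and some $n$, then $R$ is a complete intersection.
\end{enumerate}
\end{theorem}

Let $A\to\kk$ be the acyclic closure of $\kk$. It is the resolution obtained from $R$ by adjoining, in each degree $i\ge1$, a minimal set of variables $X_i$ that kills the unwanted homology in degree $i-1$. We use the following classical results.
\begin{itemize}
\item One has $dA\subset\m A$ (Gulliksen, Schoeller; see \cite[Section 6.3]{Av}).
\item If $R$ is not regular, then $X_2\ne\emptyset$ (see \cite[Section 7.3]{Av}).
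\item If $R$ is not a complete intersection, then $X_i\ne\emptyset$ for all $i\ge1$ (Halperin \cite{Ha}).
\end{itemize}
The derivations in the next lemma are also classical, see \cite{GL}.

\begin{lemma}
\label{lemma_derivation}
Let $x\in X_{2i}$. There is an $R$-linear derivation $\theta$ of $A$ of degree $-2i$ which commutes with $d$, satisfies $\theta(x^{(n)})=x^{(n-1)}$, and vanishes on the subalgebra $R\langle X_{<2i}\rangle$.
\end{lemma}
\begin{proof}
We look for $\theta$ in the form $\sum_y\theta(y)\,\partial/\partial y$, where $y$ runs over the variables and $\partial y^{(n)}/\partial y=y^{(n-1)}$. Such a derivation commutes with $d$ as soon as $d\theta(y)=\theta(dy)$ for all $y$. Put $\theta(x)=1$, and $\theta(y)=0$ for the other variables of degree $\le 2i$. For $y$ of larger degree proceed by induction. The element $\theta(dy)$ is already defined, and it is a cycle in $\m A$. Since $H(A)=\kk$, it is a boundary, and we choose $\theta(y)$ with $d\theta(y)=\theta(dy)$.
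\end{proof}

For $M\in D(R)$ put $h(M)=H(A\otimes_RM)=\Tor^R(\kk,M)$. The derivation $\theta$ induces an endomorphism of the functor $h$, denoted by the same letter. Multiplication in $A$ gives a map $h(M)\otimes_\kk h(M')\to h(M\otimes M')$. It is bijective for $M=R$, hence for every perfect $M$. Under this identification
\begin{equation}
\label{eq_leibniz}
\theta(a\otimes b)=\theta(a)\otimes b+a\otimes\theta(b).
\end{equation}

\begin{lemma}
\label{lemma_obstruction}
Let $\GG\subset\Perf(R)$, and suppose that a fixed power of $\theta$ annihilates $h(G)$ for all $G\in\GG$. Then $\Perf(R)\ne\langle\GG\rangle_n$ for every $n$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{lemma_standard}(3), some $\theta^m$ annihilates $h(M)$ for all perfect $M$. Take for $M$ the subcomplex $A_{\le 2im}\subset A$. The map $h(M)\to h(\kk)=A/\m A$ is surjective in degrees $\le 2im$. But $\theta^m(x^{(m)})=1\ne0$ in $A/\m A$.
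\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_necessary}]
1. Let $N$ be a strong tensor generator. The graded space $h(N)$ is finite-dimensional. If $R$ is not a complete intersection, choose $x\in X_{2i}$ with $i$ so large that $\theta$ vanishes on $h(N)$ for degree reasons. By \eqref{eq_leibniz} it vanishes on all $h(N^{\otimes j})$, contradicting Lemma~\ref{lemma_obstruction}.

Suppose $\kk$ has characteristic $p>0$ and $R$ is not regular. Choose $x\in X_2$ and a power $q$ of $p$ such that $\theta^q$ vanishes on $h(N)$. The operator $\theta^q$ again satisfies \eqref{eq_leibniz}, and we get the same contradiction.

2. Suppose $R$ is not a complete intersection and choose $x\in X_4$. By Lemma~\ref{lemma_obstruction} it suffices to show that $\theta$ vanishes on $h(\Sy(F))$. Removing from $F$ a direct summand $R\xra{1}R$ does not change $\Sy(F)$ up to homotopy equivalence, so we may assume $dF\subset\m F$.

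Choose bases of $F_0,F_1,F_2$. We correct them to cycles of $A\otimes F$. For a basis element $\varepsilon\in F_1$ we have $d\varepsilon\in\m F_0$, so $\varepsilon'=\varepsilon-\alpha$ is a cycle for some $\alpha\in A_1\otimes F_0$. For a basis element $y\in F_2$ choose $\beta\in A_1\otimes F_1$ with $(d\otimes1)\beta=dy$. Then $d(y-\beta)$ is a cycle in $A_1\otimes F_0$. As $H_1(A)=0$, there is $\gamma\in A_2\otimes F_0$ such that $y'=y-\beta-\gamma$ is a cycle.

Consider the monomials in the basis elements of $F_0$, the elements $\varepsilon'$ and the divided powers of the elements $y'$. They are cycles in $A\otimes\Sy(F)$. They form an $A$-basis, since modulo $A_{>0}$ they give the standard basis of $\Sy(F)$. Hence their classes span $h(\Sy(F))$. All of them lie in $R\langle X_1,X_2\rangle\otimes\Sy(F)$, on which $\theta$ vanishes.
\end{proof}

\section{Frames and generation by symmetric powers}
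\label{section_frames}

The aim of this section is

\begin{theorem}
\label{theorem_sym}
An embeddable ring $R$ is a local complete intersection if and only if $\Perf(R)=\langle\Sy^\bul(F)\rangle_n$ for some short complex $F$ and some $n$.
\end{theorem}

We begin with the simplest singular case, which can be done by hand.

\begin{example}
\label{example_dual}
Let $R=\kk[x]/(x^2)$ for a field $\kk$, and let $F=(R\xra{x}R\xra{x}R)$, with basis $u,\varepsilon,y$ in degrees $0,1,2$. The complex $\Sy^j(F)$ has basis $u^{j-i}y^{(i)}$, $u^{j-i-1}\varepsilon y^{(i)}$, and
$$\Sy^j(F)=(R\xra{x}R\xra{x}\ldots\xra{x}R)$$
has $2j+1$ terms. Every perfect complex over $R$ is a direct sum of shifts of such strings, of odd or even length. Therefore $\Perf(R)=\langle\Sy^\bul(F)\rangle_1$.
\end{example}

In this example the symmetric powers converge to the resolution of $\kk$, which generates $D^b(R\mmod)$. To imitate this in general, put
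$$\CC(R)=\bigcup_F\langle\Sy(F)\rangle^\oplus\subset D(R),$$
where $F$ runs over all short complexes. This union is directed, so $\CC(R)$ is a thick subcategory. The main point is

\begin{prop}
\label{prop_main}
Let $R$ be a local complete intersection which is a quotient of a regular Noetherian ring of finite Krull dimension. Let $M$ be a finitely generated module over a finitely generated $R$-algebra. Then $M\in\CC(R)$.
\end{prop}

We only need finitely generated $R$-modules, but the induction requires the more general statement. Until the proof of the proposition we assume that
$$R=Q/(f_1,\ldots,f_c),$$
where $Q$ is regular of finite Krull dimension and $f=(f_1,\ldots,f_c)$ is a regular sequence. By a \emph{lifted complex} we mean a diagram $F=(F_2\xra{\psi}F_1\xra{\varphi}F_0)$ of free $Q$-modules of finite rank, together with maps $\chi_1,\ldots,\chi_c\colon F_2\to F_0$ such that
$$\varphi\psi=f_1\chi_1+\ldots+f_c\chi_c.$$
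Then $\bar F=F\otimes_QR$ is a short complex over $R$.

\begin{definition}
\label{definition_frame}
Let $B$ be an $R$-algebra which is an integral domain. Let $\p$ be the kernel of $R\to B$, and let $e\le c$ be the codimension of $R_\p$. A \emph{frame} over $B$ consists of a lifted complex $F$, a $B$-linear map $u\colon F_0\otimes B\to B$ and a basis $v_1,\ldots,v_r$ of $F_2\otimes B$, with $r\ge c$, such that
\begin{enumerate}
\item $u\varphi=0$;
\item the matrix $(u\chi_iv_j)_{1\le i,j\le c}$ is invertible over $B$;
\item $\psi v_j=0$ for $1\le j\le e$.
\end{enumerate}
\end{definition}

A frame over $B$ gives a frame over any domain containing $B$. In the next proof condition 2 makes a certain Tate complex bounded, while conditions 1 and 3 make $B$ generically a direct summand of it.

\begin{lemma}
\label{lemma_frame}
Let $B$ be a domain, finitely generated as an $R$-algebra, which has a frame. Suppose $B/sB\in\CC(R)$ for all non-zero $s\in B$. Then $B\in\CC(R)$.
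\end{lemma}
\begin{proof}
Choose a surjection $Q[t]=Q[t_1,\ldots,t_m]\to B$, and lift $u$ and the $v_j$ to $Q[t]$, keeping the notation. Let $\delta$ be the product of the determinants of $(v_1,\ldots,v_r)$ and of $(u\chi_iv_j)_{i,j\le c}$. Its image in $B$ is a unit. Put
$$Q'=Q[t][\delta^{-1}],\qquad R'=Q'/(f),\qquad \q=\ker(Q'\to B).$$
Let $L=\Lambda(F_1\otimes Q')$ be the Koszul complex of the linear form $u\varphi$. Put $z_j=\psi v_j\in L_1$ and
$$g_j=dz_j=\sum_i(u\chi_iv_j)f_i.$$
By the definition of a frame, $dL_1\subset\q$, the sequence $(g_1,\ldots,g_c)$ is obtained from $f$ by an invertible matrix, and $z_1,\ldots,z_e\in\q L_1$. For $c\le l\le r$ put
$$T_l=(L/fL)\langle Y_1,\ldots,Y_l\rangle,\qquad dY_j=z_j.$$

\emph{Step 1: $T_c\in\CC(R)$.}
The flat $R$-module $R'=R[t,w]/(\delta w-1)$ has a two-term free resolution. Hence $R'\otimes_R\Sy(\bar F)\in\CC(R)$. If $\xi_1,\xi_2,\ldots$ is a basis of $F_0$, then the cycles $\xi_i-u(\xi_i)$ form a regular sequence on this dg algebra. The quotient by them is $T_r$, with $Y_j$ corresponding to $v_j$. Thus $T_r$ is obtained by finitely many cones, and $T_r\in\CC(R)$. Further, $\partial/\partial Y_l$ commutes with the differential of $T_l$ and gives an exact sequence of complexes
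$$0\to T_{l-1}\to T_l\xra{\partial/\partial Y_l}T_l[2]\to0.$$
By descending induction $T_c\in\CC(R)$.

Let $L'$ be the tensor product of $L$ with the Koszul complex on a finite set of generators of $\q$. So $L'=\Lambda(E)$ for a free $Q'$-module $E$ with $dE=\q$. The complex
$$K=(L'/fL')\langle Y_1,\ldots,Y_c\rangle$$
is obtained from $T_c$ by finitely many cones, so $K\in\CC(R)$. By Lemma~\ref{lemma_tate} it has bounded cohomology. Let $\rho\colon K\to H_0(K)=B$ be the augmentation.

\emph{Step 2: $\rho_\q$ has a section in $D(R'_\q)$.}
Let $\n$ be the maximal ideal of the regular local ring $Q'_\q$. The homomorphism $R_\p\to R'_\q$ is flat with regular closed fibre, so the codimension of $R'_\q$ is at most $e$. Equivalently, $g_1,\ldots,g_c$ span a subspace of dimension at least $c-e$ in $\n/\n^2$. Since $z_1,\ldots,z_e\in\n E_\q$, we have $g_1,\ldots,g_e\in\n^2$. Hence $g_{e+1},\ldots,g_c$ are linearly independent in $\n/\n^2$.

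We can therefore write $E_\q=E'\oplus E''$, where $dE''=0$, and $E'$ has a basis which contains $z_{e+1},\ldots,z_c$ and is mapped by $d$ to a regular system of parameters. Let $z'_j$ be the component of $z_j$ in $E'$. Then $dz_j'=g_j$. For every $j\le c$ the difference $z_j-z_j'$ lies in $\n E''=d(E'\wedge E'')$, so we may write $z_j-z_j'=db_j$ with $b_j\in\Lambda^2E_\q$. By Lemma~\ref{lemma_tate} the dg algebra
$$T'=(\Lambda E'/f\Lambda E')\langle Y'_1,\ldots,Y'_c\rangle,\qquad dY'_j=z_j',$$
is a resolution of the residue field $B_\q$. The inclusion $E'\subset E_\q$ and the assignment $Y'_j\mapsto Y_j-b_j$ define a homomorphism $T'\to K_\q$ of dg $R'_\q$-algebras. Its composition with $\rho_\q$ is the augmentation of $T'$, which is a quasi-isomorphism. This gives the section.

Now Lemma~\ref{lemma_generic}, applied over $R'$, shows that $B\in\langle K,B/sB\rangle$ for some $s\ne0$. Restricting scalars to $R$, we get $B\in\CC(R)$.
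\end{proof}

\begin{lemma}
\label{lemma_valuation}
Every $R$-algebra $V$ which is a valuation ring has a frame.
\end{lemma}
\begin{proof}
Let $\p$ and $e$ be as in Definition~\ref{definition_frame}, and let $\lambda$ be the residue field of $V$. Consider triples $(F,u,v)$, where $F$ is a lifted complex, $u\colon F_0\otimes V\to V$ satisfies $u\varphi=0$, and $v\in F_2\otimes V$. The \emph{vector} of a triple is the image of $(u\chi_1v,\ldots,u\chi_cv)$ in $\lambda^c$. Call a triple \emph{closed} if $\psi v=0$.

It suffices to find $e$ closed triples with linearly independent vectors. Indeed, the $i$-th standard basis vector of $\lambda^c$ is the vector of the triple
$$F=(Q\xra{1}Q\xra{f_i}Q),\qquad u=1,\quad v=1,$$
where $\chi_i=1$ and the other $\chi_l$ vanish. So we can complete our list to $c$ triples $(F^{(j)},u_j,v_j)$ whose vectors form a basis, the first $e$ triples being closed. Put $F=\oplus_jF^{(j)}$ and $u=(u_1,\ldots,u_c)$. The elements $v_1,\ldots,v_c$ are independent over $\lambda$, and any basis of $F_2\otimes V$ extending them gives a frame.

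To find the closed triples we may assume $e>0$. Put $M=\p\oplus R/\p$. The class of $M$ in $K_0(Q)$ equals that of $R$, which is zero. So a sufficiently high syzygy of $M$ in a free resolution over $Q$ is stably free, and $M$ has a finite resolution $P$ by free $Q$-modules of finite rank. Let $\Gamma$ be the divided power algebra over $Q$ on $c$ variables of degree $2$, with partial derivatives $\chi_1,\ldots,\chi_c$. By the construction of Shamash and Eisenbud \cite[Th.~7.1, 7.2]{Ei}, the graded module $G=P\otimes_Q\Gamma$ has an endomorphism $d$ of degree $-1$, commuting with the $\chi_i$, such that $d^2=\sum f_i\chi_i$ and $G\otimes_QR$ is a free resolution of $M$ over $R$. In particular each $G_{n+2}\to G_{n+1}\to G_n$ is a lifted complex.

The complex $C=\Hom_Q(G,V)$ is a free module of finite rank over $V[\chi]=V[\chi_1,\ldots,\chi_c]$, and its differential is $V[\chi]$-linear. Let $Z\subset C$ be the cocycles, and let $H$ be the cohomology of $C$ modulo $V$-torsion. Finitely generated torsion-free $V$-modules are free. Hence $Z^n$ is a direct summand of $C^n$, and $H^n$ is free of finite rank. The first fact shows that $Z\otimes\lambda$ is a submodule of the Noetherian $\lambda[\chi]$-module $C\otimes\lambda$. Therefore its quotient $H\otimes\lambda$ is finitely generated over $\lambda[\chi]$.

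The rank of $H^n$ can be computed over the fraction field of $V$, so it is the $n$-th Betti number of $M_\p$ over $R_\p$. By \cite[Th.~6]{Ta}, the residue field of $R_\p$ has Poincar\'e series
$$p(t)=(1+t)^{\edim R_\p}/(1-t^2)^e.$$
Thus the Hilbert series of $H\otimes\lambda$ is $p(t)+(p(t)-1)/t$, which has a pole of order $e$ at $t=1$. So the $\lambda[\chi]$-module $H\otimes\lambda$ has Krull dimension $e$, and the linear forms in $\chi_1,\ldots,\chi_c$ that annihilate it form a space of dimension at most $c-e$. Dually, the vectors
$$(v(\chi_1u),\ldots,v(\chi_cu)),\qquad u\in H^n,\quad v\in\Hom_V(H^{n+2},V),\quad n\ge0,$$
span a subspace of dimension at least $e$ in $\lambda^c$.

Each of these is the vector of a closed triple. Indeed, $u$ lifts to a cocycle $G_n\otimes V\to V$. The form $v$ defines a linear form on $Z^{n+2}$ that vanishes on coboundaries, and it extends to $C^{n+2}$ because $Z^{n+2}$ is a direct summand. This extension is an element of $G_{n+2}\otimes V$ annihilated by $d$.
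\end{proof}

\begin{lemma}
\label{lemma_blowup}
Let $B$ be a domain, finitely generated as an $R$-algebra. There is a projective birational morphism $W\to\Spec B$, with $W$ integral, and a finite affine open cover $\{U_\alpha\}$ of $W$ such that every $\OO(U_\alpha)$ has a frame.
\end{lemma}
\begin{proof}
Consider the valuation rings $V\supset B$ of the fraction field of $B$. Each has a frame by Lemma~\ref{lemma_valuation}. A frame involves finitely many elements and the inverses of two determinants, so it is defined over a finitely generated $B$-subalgebra of $V$. The Zariski--Riemann space of all such $V$ is quasi-compact \cite[Ch.~VI, \S17]{ZS}. Hence there are finitely many algebras
$$B_i=B[b_{i1}/b_{i0},\ldots,b_{il}/b_{i0}],\qquad b_{ij}\in B,$$
each having a frame, such that every $V$ contains one of them. Put $J_i=(b_{i0},\ldots,b_{il})\subset B$, and let $W$ be the blow-up of $\prod_iJ_i$.

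Let $w\in W$. Choose $V$ dominating $\OO_{W,w}$ and $i$ such that $B_i\subset V$. The ideal $J_i\OO_{W,w}$ is invertible, so it is generated by some $b_{ij}$. The element $b_{i0}/b_{ij}\in\OO_{W,w}$ is a unit in $V$, hence in $\OO_{W,w}$. Therefore $B_i\subset\OO_{W,w}$, and $B_i\subset\OO(U)$ for some affine neighbourhood $U$ of $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
First assume that $R=Q/(f)$ as above. We use induction on the Krull dimension $d$ of the algebra, starting with the zero ring. By taking a prime filtration of $M$ we reduce to proving $B\in\CC(R)$ for a domain $B$ of dimension at most $d$, finitely generated over $R$.

Take $W$ and $\{U_\alpha\}$ from Lemma~\ref{lemma_blowup}. Let $B'$ be the coordinate ring of an intersection of some of the $U_\alpha$. It is a finitely generated birational extension of $B$, so $\dim B'\le d$ by the dimension inequality \cite[Th.~15.5]{Ma}. By induction $B'/sB'\in\CC(R)$ for all $s\ne0$. Since $B'$ has a frame, Lemma~\ref{lemma_frame} gives $B'\in\CC(R)$. The \v Cech complex then shows that $R\Gamma(W,\OO_W)\in\CC(R)$. The cone of $B\to R\Gamma(W,\OO_W)$ is bounded, and its cohomology modules are finitely generated torsion $B$-modules. They lie in $\CC(R)$ by induction. Hence $B\in\CC(R)$.

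Now let $R$ be arbitrary. For $a\in R$, any short complex over $R[a^{-1}]$ is isomorphic to $F[a^{-1}]$ for a short complex $F$ over $R$: multiply the differentials by powers of $a$. Also $\Sy(F)[a^{-1}]\in\langle\Sy(F)\rangle_1^\oplus$. So restriction of scalars sends $\CC(R[a^{-1}])$ to $\CC(R)$. Cover $\Spec R$ by finitely many principal open sets on which $R$ is a quotient of a regular ring of finite dimension by a regular sequence. Their non-empty intersections have the same property. By the first part, all terms of the \v Cech resolution of $M$ lie in $\CC(R)$, and so does $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_sym}]
Let $R$ be a local complete intersection. By Theorem~\ref{theorem_known}(1), $D^b(R\mmod)$ has a strong generator $G$. By Proposition~\ref{prop_main}, $G\in\langle\Sy(F)\rangle^\oplus$ for some $F$. By Lemma~\ref{lemma_standard}(1) there is $n$ with
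$$\Perf(R)\subset D^b(R\mmod)\subset\langle\Sy^\bul(F)\rangle_n^\oplus.$$
Lemma~\ref{lemma_standard}(2) gives $\Perf(R)=\langle\Sy^\bul(F)\rangle_n$.

Conversely, this equality passes to every local ring $R_\p$, because every perfect complex over $R_\p$ is the localization of a perfect complex over $R$. It remains to apply Theorem~\ref{theorem_necessary}(2).
\end{proof}

\section{Strong tensor generators}
\label{section_tensor}

\begin{theorem}
\label{theorem_tensor}
For an embeddable scheme $X$ the following conditions are equivalent:
\begin{enumerate}
\item $\Perf(X)$ has a strong tensor generator;
\item $X$ is a local complete intersection, and $\OO_{X,x}$ is regular whenever its residue field has positive characteristic.
\end{enumerate}
\end{theorem}

For the proof put
$$\CC^\otimes(X)=\bigcup_{N\in\Perf(X)}\langle N^{\otimes\bul}\rangle^\oplus\subset D(X).$$
Since $N^{\otimes i}\otimes N'^{\otimes j}$ is a direct summand of $(N\oplus N')^{\otimes(i+j)}$, this is a thick subcategory closed under tensor products. It contains $\Perf(X)$, and if it contains $Y$ then it contains $\langle Y\rangle^\oplus$.

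\begin{lemma}
\label{lemma_affine}
Let $R$ be an embeddable ring such that $U=\Spec R$ satisfies condition 2. Then every finitely generated $R$-module $M$ lies in $\CC^\otimes(U)$.
\end{lemma}
\begin{proof}
The module $R\otimes_\Z\QQ$ is a sequential colimit of copies of $R$, so it lies in $\langle R\rangle_1^\oplus$. For a short complex $F$, the complex $\Sy(F)\otimes_\Z\QQ$ is a direct summand of $(\oplus_jF^{\otimes j})\otimes_\Z\QQ$, hence lies in $\CC^\otimes(U)$. Proposition~\ref{prop_main} now gives $M\otimes_\Z\QQ\in\CC^\otimes(U)$.

By Noetherian induction we may assume that $M=R/\p$ for a prime $\p$, and that the lemma holds for modules with smaller support. Suppose $R_\p$ is singular. Then so is $R_\q$ for every prime $\q\supset\p$, and all these primes have residue characteristic zero. Thus $R/\p$ is a $\QQ$-algebra and $M=M\otimes_\Z\QQ$.

Suppose $R_\p$ is regular, and let $K$ be the Koszul complex on a set of generators of $\p$. The Koszul complex on a regular system of parameters of $R_\p$ maps to $K_\p$, so the augmentation $K\to R/\p$ has a section at $\p$. We conclude by Lemma~\ref{lemma_generic} and the induction hypothesis.
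\end{proof}

\begin{lemma}
\label{lemma_open}
If $j\colon U\to X$ is an open immersion of separated Noetherian schemes, then $Rj_*$ sends $\CC^\otimes(U)$ to $\CC^\otimes(X)$.
\end{lemma}
\begin{proof}
The functor $Rj_*$ commutes with direct sums. By Theorem~\ref{theorem_known}(2) it therefore suffices to consider the objects $j^*(\oplus_iN^{\otimes i})$ with $N\in\Perf(X)$. By the projection formula such an object is sent to $(\oplus_iN^{\otimes i})\otimes Rj_*\OO_U$. Both factors lie in $\CC^\otimes(X)$, the second by Theorem~\ref{theorem_known}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_tensor}]
Let $N$ be a strong tensor generator and $x\in X$. A perfect complex over $\OO_{X,x}$ extends to a neighbourhood of $x$. By Theorem~\ref{theorem_known}(2) it is a direct summand of the stalk of a perfect complex on $X$. So $N_x$ is a strong tensor generator of $\Perf(\OO_{X,x})$, and condition 2 follows from Theorem~\ref{theorem_necessary}(1).

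Assume condition 2. Cover $X$ by finitely many spectra of embeddable rings. Their intersections are also spectra of embeddable rings. By Lemmas~\ref{lemma_affine} and~\ref{lemma_open}, the terms of the \v Cech resolution of any coherent sheaf lie in $\CC^\otimes(X)$. Hence $D^b(\coh X)\subset\CC^\otimes(X)$. By Theorem~\ref{theorem_known}(1), $D^b(\coh X)$ has a strong generator, and this generator lies in $\langle N^{\otimes\bul}\rangle^\oplus$ for some $N\in\Perf(X)$. Parts 1 and 2 of Lemma~\ref{lemma_standard} give $\Perf(X)=\langle N^{\otimes\bul}\rangle_n$ for some $n$.
\end{proof}

\section{Regular subcategories in singularity categories}
\label{section_sg}

Let $S$ be an embeddable $\QQ$-algebra which is a local complete intersection. By Theorem~\ref{theorem_sym} there is a short complex $F=(F_2\xra{\psi}F_1\xra{\varphi}F_0)$ over $S$ such that
\begin{equation}
\label{eq_F}
\Perf(S)=\langle F^{\otimes\bul}\rangle_n.
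\end{equation}
We will construct a ring in whose singularity category all $F^{\otimes j}$ become direct summands of shifts of one object. The mechanism is familiar from algebras with radical square zero, where tensoring with the radical becomes the inverse shift, see \cite{Ch}.

Give the variables $y,z$ weight one. Let $M=F_2\oplus F_1\oplus F_0$, with the summands in weights $5,6,7$ respectively. Let $y$ act by $\psi$ on $F_2$ and $z$ act by $\varphi$ on $F_1$, and let each act by zero on the other two summands. Since $\varphi\psi=0$, this makes $M$ a graded $S[y,z]$-module annihilated by $(y,z)^2$. Define
\begin{equation}
\label{eq_R}
R=S[y,z]/(y,z)^5\oplus M,\qquad M\cdot M=0.
\end{equation}
In this section lower indices on $R$ denote weights. We have $R=R_0\oplus\ldots\oplus R_7$, where $R_0=S$ and each $R_i$ is free of finite rank over $S$. Put $R_+=R_{\ge1}$. Let $\iota\colon S\to R$ be the inclusion and $\pi\colon R\to R/R_+=S$ the projection, and let $\iota_*,\pi_*$ be the functors of restriction of scalars.

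\begin{theorem}
\label{theorem_sg}
Let $\TT\subset D_{sg}(R)$ be the thick subcategory generated by the $R$-module $S$. Then $\TT$ is non-zero and regular. If the ring $S$ is not regular, then $\TT\ne D_{sg}(R)$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}
\label{lemma_shift}
For every $C\in\Perf(S)$ the object $\pi_*(F\otimes_SC)$ is a direct summand of $\pi_*C[-1]$ in $D_{sg}(R)$.
\end{lemma}
\begin{proof}
Let $K=R\langle\varepsilon_y,\varepsilon_z\rangle$ be the Koszul complex on $y,z$, where $\varepsilon_y,\varepsilon_z$ have weight one. It is concentrated in weights $0,\ldots,9$. Let $I\subset K$ be the dg ideal of elements of weight at least $5$. Then $I^2=0$, so $I$ is a dg module over $K/I$. In weights at most $4$ the complex $K$ agrees with the Koszul complex of $S[y,z]$. Therefore $K/I\to S$ is a quasi-isomorphism of dg $R$-algebras. It follows that $I\simeq\pi_*N$ in $D(R)$, where $N=S\otimes^L_{K/I}I$. Since $\pi\iota$ is the identity, $N\simeq\iota_*I$.

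The component of $I$ of weight $7$ is the complex
$$F_2\varepsilon_y\varepsilon_z\to F_1\varepsilon_y\oplus F_1\varepsilon_z\to F_0,$$
in which $d(a\varepsilon_y\varepsilon_z)=\psi(a)\varepsilon_z$, $d(b\varepsilon_y)=0$ and $d(b\varepsilon_z)=\varphi(b)$. It is isomorphic to $F\oplus F_1[1]$. So $N$ is a perfect complex over $S$ which has $F$ as a direct summand. Tensoring the triangle $I\to K\to K/I$ with $C$ over $S$, we obtain a triangle
$$\pi_*(N\otimes_SC)\to K\otimes_SC\to\pi_*C\to\pi_*(N\otimes_SC)[1].$$
Its second term is perfect over $R$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lemma_level}
In $D^b(R\mmod)$ one has $\langle S\rangle=\langle\pi_*\Perf(S)\rangle_{15}$.
\end{lemma}
\begin{proof}
Call a cochain complex $Y$ of $S$-modules \emph{good} if $Y^i=0$ for $i\ll0$ and $Y$ is a union of subcomplexes $0=Y(0)\subset Y(1)\subset\ldots$ whose successive quotients are finite complexes of finitely generated projective modules. Good complexes are h-projective. The cone of a chain map $Y\to Y'$ of good complexes is good, since after passing to a subsequence of the $Y'(l)$ the map sends $Y(l)$ to $Y'(l)$. So the objects isomorphic to good complexes form a triangulated subcategory of $D(S)$. For good $Y$, the exact sequence
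$$0\to\oplus_lY(l)\to\oplus_lY(l)\to Y\to0$$
shows that $\pi_*Y\in[\pi_*\Perf(S)]_1^\oplus$, where sums are taken in the bounded below derived category $D^+(R)$.

For $C\in D^b(R\mmod)$ put $Y_C=R\Hom_R(S,C)\in D(S)$. The bar resolution of $S$ over $R$ represents $Y_S$ by a complex with terms $\Hom_S(R_+^{\otimes i},S)$, $i\ge0$. This complex is the direct sum of its weight components, each of which is a finite complex of free modules of finite rank. Thus $Y_S$ is good. Consequently $Y_C$ is isomorphic to a good complex for every $C$ in the triangulated subcategory generated by $S$.

The filtration of $R$ by the ideals $R_{\ge i}$ has eight quotients, each a finite direct sum of copies of $S$. So such an object $C=R\Hom_R(R,C)$ is an iterated extension of eight finite sums of copies of $\pi_*Y_C$. Hence $C\in[\pi_*\Perf(S)]_{15}^\oplus$ in $D^+(R)$. Objects of $D^b(R\mmod)$ are compact in $D^+(R)$, see \cite[Section 2.7]{EL}. By Lemma~\ref{lemma_standard}(2), $C$ and its direct summands lie in $\langle\pi_*\Perf(S)\rangle_{15}$. The opposite inclusion is clear.
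\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_sg}]
The thick subcategory $\langle S\rangle\subset D^b(R\mmod)$ contains $R$, so it is the preimage of $\TT$. By Lemma~\ref{lemma_shift} and induction, $\pi_*F^{\otimes j}$ is a direct summand of $S[-j]$ in $D_{sg}(R)$. By \eqref{eq_F}, the image of $\pi_*\Perf(S)$ in $D_{sg}(R)$ lies in $\langle S\rangle_n$. Lemma~\ref{lemma_level} now gives
$$\TT=\langle S\rangle_{16(n+1)-1}.$$

By a theorem of Auslander and Buchsbaum, over a Noetherian local ring the annihilator of a finitely generated module of finite projective dimension is zero or contains a non-zero-divisor (see \cite[\S19]{Ma}). The annihilator of $S$ is $R_+$, which is nilpotent and remains non-zero at every prime of $R$. Hence $S$ is not perfect over $R$, and $\TT\ne0$.

Finally, $\iota_*$ sends $\langle S\rangle\subset D^b(R\mmod)$ to $\Perf(S)$. If $S$ is not regular, it has a finitely generated module $C$ which is not perfect. Since $\iota_*\pi_*C=C$, the object $\pi_*C$ does not lie in $\TT$.
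\end{proof}

The ring $R$ is finite and free over $S$, so it is Cohen--Macaulay of the same dimension. It is local if $S$ is.

\begin{example}
Take $S=\QQ[x]/(x^2)$ and $F$ as in Example~\ref{example_dual}, so that \eqref{eq_F} holds with $n=1$. The ring \eqref{eq_R} is the quotient of $\QQ[x,y,z,a,b,c]$ by the ideal
$$(x^2)+(y,z)^5+(a,b,c)^2+(ya-xb,\ zb-xc,\ za,\ yb,\ yc,\ zc).$$
It is a local algebra of dimension $36$ over $\QQ$. The module $R/(y,z,a,b,c)$ generates a non-zero thick subcategory of $D_{sg}(R)$ which is regular and does not contain the residue field.
\end{example}

The rings \eqref{eq_R} are not Gorenstein. By Theorem~\ref{theorem_necessary}, the equality \eqref{eq_F} is impossible for a singular ring of positive characteristic. So our construction leaves the following open.

\medskip

\noindent{\bf Question.} Let $R$ be a Noetherian local ring which is Gorenstein or has prime characteristic. Can $D_{sg}(R)$ have a non-zero proper regular thick subcategory?

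\end{document}
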